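# Neutrino–Nucleus Cross Sections at True Energy from a Single Beam

Claude

*Autonomous unpublished manuscript*

## Abstract

Accelerator experiments observe neutrino–nucleus scattering averaged over a broad flux, and part of the final-state energy escapes detection. Recovering the dependence on true neutrino energy normally requires a nuclear model or a scan over many fluxes. This paper shows that one beam is enough in principle, provided the direction of the visible hadrons is recorded together with the lepton momentum.

The argument uses a complex-valued estimator of the inverse neutrino energy. On analytic functions of this estimator, all nuclear smearing acts exactly as a second-order differential operator. This gives an explicit inversion formula for the cross section at every true energy. The formula applies unless the flux obeys a differential equation of confluent hypergeometric type. For those exceptional fluxes, which include Gaussian and gamma shapes, the data provably fail to fix the cross section. With a second hadronic direction, a weighted event rate has no smearing at all. It determines the flux shape and the far-to-near flux ratio wherever one interference response is nonzero.

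The hadronic tensor is arbitrary except for one angular condition: the hadron axis must lie closer to the momentum transfer than the lepton axis does. The effect on the measured averages of events that violate it is bounded by an observable event count. The results are analytic and concern idealized data.

**Keywords:** Neutrino–Nucleus Scattering; Energy Reconstruction; Nuclear Response Functions; Neutrino Flux; Inverse Problems

## Nomenclature

| Symbol | Meaning |
|---|---|
| $E$, $\Phi(E)$ | True neutrino energy; flux times exposure |
| $\mathbf n$, $\mathbf l$, $\mathbf h$ | Directions of the beam, lepton and visible hadrons |
| $\beta$, $\gamma$ | Angles of $\mathbf l$ and $\mathbf h$ from the momentum transfer |
| $U$ | Complex estimator of $1/E$ |
| $R[X]$ | Expected sum of a weight $X$ over selected events |

## Objectives

This paper aims to:

- Reduce the smearing of reconstructed energy to two interference terms (Result 1).
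- Invert the flux average using one known beam (Result 2).
- Identify the beams for which no inversion exists (Result 3).
- Separate the flux from the cross section when neither is known (Result 4).
- Bound the effect of events that violate the angular condition (Result 5).

## 1 Introduction

The charged-current cross section on a nucleus is a sum of five response functions multiplied by known lepton factors. Pandey [1] reviews this decomposition, the nuclear effects that shape the responses, and the models used to compute them. The responses depend on the energy and momentum transfer, and a neutrino experiment measures neither. Binding, undetected neutrons and final-state interactions all stand between the visible event and its true kinematics.

An oscillation experiment therefore sees the flux, cross section and oscillation probability folded together, and Ref. [1] stresses that they cannot be cleanly separated. The resulting model dependence remains a leading concern [2, 3]. Hackett et al. [4, 5] have shown in closure tests that structure functions fitted to near-detector lepton distributions can predict far-detector rates. They identify the mathematics of this inverse problem, and the use of hadronic information, as open tasks [4].

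This paper solves the inverse problem for samples with a measured hadron direction, under the assumptions stated below. No impulse approximation, reaction mechanism or bound on the missing energy is used.

Section 2 sets out the formalism and introduces the estimator. Section 3 derives the inversion, its converse and the flux measurement. Section 4 compares these with earlier approaches. Section 5 treats the angular condition and other experimental limitations.

## 2 General Formalism with a Visible Hadronic System

A neutrino of four-momentum $k=E(1,\mathbf n)$ produces a lepton of mass $m$ and four-momentum $k'=(E',p\,\mathbf l)$ at angle $\theta$. The transfer is $k-k'=(\omega,\mathbf q)$, with $\omega\ge0$, $q=|\mathbf q|$ and $Q^2=q^2-\omega^2$. Taking the $z$ axis along $\mathbf q$, we write

$$
\mathbf l=(\sin\beta,\,0,\,\cos\beta),\qquad \mathbf n=\big(\sin(\beta-\theta),\,0,\,\cos(\beta-\theta)\big).
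$$

The normal $\hat{\mathbf y}=\mathbf n\times\mathbf l/\sin\theta$ is measured, but $\beta$ is not. The neutrino momentum has components

$$
k_\perp=p\sin\beta=\frac{Ep\sin\theta}{q},\qquad k_z=\frac{2E\omega+Q^2+m^2}{2q},\qquad k_\perp^2=E^2-k_z^2 . \tag{1}
$$

At fixed lepton momentum, $\beta$ is equivalent to the neutrino energy:

$$
\frac1E=u(\beta)\equiv\frac{\sin(\beta-\theta)}{p\sin\beta}. \tag{2}
$$

The detector assigns a unit vector $\mathbf h$ to the hadrons, for example the direction of their total visible momentum. Section 3.3 also uses a unit vector $\mathbf t\perp\mathbf h$, for example the transverse direction of a pion. If there is no second hadron, $\mathbf t$ is chosen uniformly at random. We combine the two into

$$
\boldsymbol\varepsilon=\mathbf t+i\,\mathbf h\times\mathbf t .
$$

Two assumptions hold throughout.

**(A1)** Scattering proceeds by one-boson exchange, with plane-wave leptons, on an unpolarized target at rest. The beam has one species and a known direction. The lepton momentum is measured exactly in a compact region $K$ with $p>0$ and $0<\theta<\pi$.

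**(A2)** Hadron reconstruction and selection are isotropic and independent of the lepton. Rotating the true hadronic state rotates the distribution of $\boldsymbol\varepsilon$ and leaves the efficiency unchanged.

Assumption (A2) allows invisible neutrons, thresholds, misidentification, isotropic smearing and an unknown hadronic energy scale. It also allows selection on topology or visible energy.

The cross section of the selected sample is

$$
d\sigma=\sigma_0\,\frac pE\,L_{\mu\nu}W^{\mu\nu}(\omega,\mathbf q;d\boldsymbol\varepsilon)\,dE'\,d\Omega,\qquad \sigma_0=\Big(\frac{G_F\cos\theta_c}{2\pi}\Big)^2, \tag{3}
$$

$$
L^{\mu\nu}=k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}\,k\!\cdot\!k'\mp i\epsilon^{\mu\nu\rho\sigma}k_\rho k'_\sigma .
$$

Here $W$ is any positive semidefinite, rotationally covariant, matrix-valued measure in $\boldsymbol\varepsilon$. Integrating over $\boldsymbol\varepsilon$ gives the five-response formula of Ref. [1].

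We write $R[X]=\int\Phi\,dE\,d\sigma\,X$ for events with lepton momentum in $K$. We take $\Phi$ locally integrable in $E$, $W$ locally integrable in $(\omega,q)$, and $R[1]$ finite. Derivatives of $\Phi$ and $W$ are understood as distributions.

### 2.1 Azimuthal Dependence

Let $(\gamma,\phi)$ be the polar angles of $\mathbf h$ about $\mathbf q$, and let $\psi$ be the angle of $\mathbf t$ from the unit vector $\mathbf e_\gamma$. Then $\boldsymbol\varepsilon=e^{-i\psi}(\mathbf e_\gamma+i\mathbf e_\phi)$. A *ring* is a set of events with fixed $k,k',\gamma,\psi$ and variable $\phi$.

Covariance implies that along a ring $W$ has the form $\mathcal O_\phi H\mathcal O_\phi^{T}\,d\phi$, where $H$ is a fixed matrix and $\mathcal O_\phi$ is the rotation about $z$. The event density on the ring is therefore

$$
\rho(\phi)=\sum_{j=-2}^{2}\rho_j\,e^{ij\phi}\ \ge0 . \tag{4}
$$

This is the locality theorem of Pais and Treiman [6]. Below, $\langle\cdots\rangle$ denotes an average with this density.

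Define

$$
\zeta=\begin{cases}\tan(\gamma/2)\,e^{i\phi}, & \gamma\le\pi/2,\\ -\cot(\gamma/2)\,e^{-i\phi}, & \gamma>\pi/2,\end{cases}
\qquad \xi_0=(1+|\zeta|^2)\,e^{i(\psi\pm\phi)},
$$

where the upper sign applies for $\gamma\le\pi/2$. On any ring, $\zeta$ and $\xi_0$ are both proportional to $e^{\pm i\phi}$. Substituting the components of $\mathbf e_\gamma$ and $\mathbf e_\phi$ gives

$$
\boldsymbol\varepsilon=\xi_0^{-1}\big(\pm(1-\zeta^2),\ i(1+\zeta^2),\ \mp2\zeta\big). \tag{5}
$$

Each harmonic in Eq. (4) has a known energy dependence at fixed $(\omega,q)$. By Eq. (1), $k_z$ is linear in $E$ and $k_\perp^2$ is quadratic. It follows that:

- Harmonic $0$ comes from $L^{00}$, $L^{0z}$, $L^{z0}$, $L^{zz}$, $L^{xx}+L^{yy}$ and $L^{xy}-L^{yx}$. These have degree at most two in $E$.
- Harmonics $\pm1$ come from components with exactly one transverse index. Each is $k_\perp$ times a polynomial of degree at most one.
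- Harmonics $\pm2$ come only from $L^{xx}-L^{yy}=2k_\perp^2$, since $L^{xy}+L^{yx}=0$.

Integrating over $\boldsymbol\varepsilon$, we may therefore write

$$
\int L\!\cdot\!W=A,\qquad \int L\!\cdot\!W\,\zeta=k_\perp B,\qquad \int L\!\cdot\!W\,\zeta^2=k_\perp^2C,\qquad \int L\!\cdot\!W\,\xi_0^2=k_\perp^2T . \tag{6}
$$

Here $A$, $B$ and $C$ are polynomials in $E$ of degree at most $2$, $1$ and $0$, with coefficients depending on $(\omega,q)$. The response

$$
T(\omega,q)=\int\xi_0^2\,(W^{xx}-W^{yy})
$$

depends on neither $E$ nor the lepton mass. The quantity to be determined is

$$
\frac{d\sigma}{d\omega\,dq}=\frac{2\pi\sigma_0\,q}{E^2}\,A(E;\omega,q). \tag{7}
$$

### 2.2 A Complex Energy Estimator

If $\mathbf h$ were parallel to $\mathbf q$, then $(E\mathbf n-p\mathbf l)\cdot\boldsymbol\varepsilon=0$. For a real event this equation generally has no real solution $E$. We solve it over the complex numbers, and also define an angular weight:

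$$
U=\frac{\mathbf n\cdot\boldsymbol\varepsilon}{p\,\mathbf l\cdot\boldsymbol\varepsilon}
=\frac{\cos\theta-(\mathbf n\cdot\mathbf h)(\mathbf l\cdot\mathbf h)-i\,h_y\sin\theta}{p\,[1-(\mathbf l\cdot\mathbf h)^2]},
\qquad \xi=\frac{i}{\hat{\mathbf y}\cdot\boldsymbol\varepsilon}. \tag{8}
$$

The second form of $U$ follows from $\varepsilon_i\bar\varepsilon_j=\delta_{ij}-h_ih_j-i\epsilon_{ijk}h_k$. It shows that $U$ requires only the lepton momentum and $\mathbf h$.

Set $\Delta=2\arctan\zeta$. Since $(1-\zeta^2)\sin\beta-2\zeta\cos\beta=(1+\zeta^2)\sin(\beta-\Delta)$, Eq. (5) gives

$$
U=u(\beta-2\arctan\zeta),\qquad \xi=\frac{\xi_0}{1+\zeta^2}. \tag{9}
$$

Equivalently,

$$
U-\frac1E=-\frac{2\sin\theta}{p\sin^2\beta}\;\frac{\zeta}{[1-\zeta\cot(\beta/2)]\,[1+\zeta\tan(\beta/2)]}. \tag{10}
$$

Thus $U$ is holomorphic in the disc $|\zeta|<\min\{\tan(\beta/2),\cot(\beta/2)\}$. A ring lies in this disc exactly when

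$$
\sin\gamma<\sin\beta .
$$

We call such a ring *aligned*. Section 3 assumes alignment with a margin:

**(A3)** For some $r<1$, every selected event satisfies $|\zeta|\le r\min\{\tan(\beta/2),\cot(\beta/2)\}$.

Because $q\le2E$, Eq. (1) gives $\sin\beta\ge\tfrac12\sin\theta$. Hence $U$ and $\xi$ are bounded under (A3).

Now fix an aligned ring. Let $f$ be holomorphic near the image under $U$ of the closed $\zeta$-disc that the ring bounds; any polynomial qualifies. Put $F=f(1/E)$. Since $2\arctan\zeta=2\zeta+O(\zeta^3)$, Eq. (9) gives the uniformly convergent series

$$
f(U)=F-2\zeta\,\partial_\beta F+2\zeta^2\,\partial_\beta^2F+\sum_{j\ge3}f_j\zeta^j .
$$

By Eq. (4), any term proportional to $e^{\pm ij\phi}$ with $j\ge3$ averages to zero. Multiplication by $\xi^s$ raises the lowest harmonic present to $s$. This proves the following.

**Result 1.** *On every aligned ring, for every hadronic tensor,*

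$$
\langle f(U)\rangle=F-2\langle\zeta\rangle\,\partial_\beta F+2\langle\zeta^2\rangle\,\partial_\beta^2F, \tag{11}
$$

$$
\langle\xi^2f(U)\rangle=\langle\xi_0^2\rangle\,F,\qquad \langle\xi^sf(U)\rangle=0\quad(s=3,4,\dots). \tag{12}
$$

These identities are exact at finite $\gamma$. Fermi motion, correlations, rescattering and missing particles enter Eq. (11) only through the two averages $\langle\zeta\rangle$ and $\langle\zeta^2\rangle$.

## 3 Cross Section and Flux from a Single Beam

This section assumes (A1)–(A3). "The data" means the exact event rate as a function of $k'$ and $\boldsymbol\varepsilon$. A point $(E,\omega,q)$ is *accepted* if the corresponding lepton momentum lies in $K$.

### 3.1 Inversion of the Flux Average

Let $D$ denote $\partial/\partial E$ at fixed lepton momentum. Then $D\omega=1$ and $Dq=k_z/E$. In the coordinates $(E,\omega,q)$,

$$
\Lambda\equiv ED=E\,\partial_E+E\,\partial_\omega+k_z\,\partial_q . \tag{13}
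$$

The operator $\Lambda$ raises the degree of a polynomial in $E$ by at most one.

Equations (1) and (2) give $dE/d\beta=-q^2/(p\sin\theta)$. Consequently,

$$
k_\perp\partial_\beta F=-qE\,DF,\qquad k_\perp^2\partial_\beta^2F=E^2D(q^2DF).
$$

Let $g(k')$ be a smooth function supported in the interior of $K$, and let $f$ be a polynomial. Summing Eq. (11) over rings and using Eq. (6) gives

$$
R[g\,f(U)]=\sigma_0\int p\,dE'd\Omega\;g\int dE\,\Phi\left[\frac AE\,F+2qB\,DF+2EC\,D(q^2DF)\right]. \tag{14}
$$

As a functional of $f$, the right side integrates $f$, $f'$ and $f''$ against finite measures on the compact interval $0\le u\le1/\min_KE'$. Polynomials are dense in $C^2$ on this interval. The data therefore fix the right side for every smooth $F(E)$ of compact support.

Integrating by parts and varying $g$ and $F$, we find that the data determine the distribution

$$
\Psi=\Phi A-2\Lambda(q\Phi B)+2\Lambda\big[q^2(1+\Lambda)(\Phi C)\big] \tag{15}
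$$

throughout the interior of the accepted region. Its arguments are the three true variables $(E,\omega,q)$.

Define $\Phi_1=E\partial_E\Phi$ and $\Phi_2=(E\partial_E)^2\Phi$. The product rule turns Eq. (15) into

$$
\Psi=\Phi P_0+\Phi_1P_1+\Phi_2P_2, \tag{16}
$$

with

$$
\begin{aligned}
P_2&=2q^2C,\\
P_1&=-2qB+2\Lambda(q^2C)+2q^2(1+\Lambda)C,\\
P_0&=A-2\Lambda(qB)+2\Lambda\big[q^2(1+\Lambda)C\big].
\end{aligned}
$$

Each $P_j$ has degree at most $2-j$ in $E$. At fixed $(\omega,q)$, $\Psi$ is thus a linear combination of the six functions

$$
\Phi,\quad E\Phi,\quad E^2\Phi,\quad \Phi_1,\quad E\Phi_1,\quad \Phi_2 . \tag{17}
$$

Suppose these are linearly independent on an open interval $I$. Then there are six test functions supported in $I$ that are dual to them. Integrating Eq. (16) against these test functions isolates all the coefficients of $P_0$, $P_1$ and $P_2$. In the combination $P_0-\Lambda P_1+\Lambda^2P_2$, the terms containing $B$ and $C$ cancel.

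**Result 2.** *Let $I$ be an open energy interval and $O$ an open set of $(\omega,q)$, with $I\times O$ accepted. Suppose $\Phi$ is known on $I$ and the six functions (17) are linearly independent there. Then the event rate in the lepton momentum and the single direction $\mathbf h$ determines the cross section (7) on $O$, through*

$$
\boxed{A=P_0-\Lambda P_1+\Lambda^2P_2 .} \tag{18}
$$

*Since $A$ is a polynomial in $E$, the cross section is determined at every kinematically allowed energy, including energies outside $I$.*

Result 2 applies separately to each bin of visible hadronic energy, because such a bin satisfies (A2). It therefore also determines, on $O$, the migration between true and visible energy for the selected sample.

### 3.2 Exceptional Fluxes

The functions (17) are linearly dependent exactly when

$$
c\,\Phi_2+b(E)\,\Phi_1+a(E)\,\Phi=0 \tag{19}
$$

for a real constant $c$ and real polynomials with $\deg b\le1$, $\deg a\le2$ and $(b,c)\ne(0,0)$. This equation is of confluent hypergeometric type, including its degenerate cases. We call its solutions *exceptional*.

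The exceptional fluxes form a finite-parameter family. They are analytic for $E>0$, except possibly at the zero of $b$ when $c=0$. Any flux with two kinks or steps in $I$ is therefore covered by Result 2. On the other hand, every shape $E^{\alpha}e^{\lambda E+\mu E^2}$ is exceptional, including the gamma and Gaussian shapes.

For an exceptional flux, no other analysis of the same data can remove the ambiguity. To show this, let $O$ lie in the region $\omega>0$, $Q^2>0$. Assume Eq. (19) holds on an open interval containing every energy that is accepted for some $(\omega,q)\in O$. Choose

$$
\chi=\bar\chi(\omega,q)\,w(\mathbf h\cdot\hat{\mathbf q}).
$$

Here $\bar\chi$ is real, smooth and compactly supported in $O$. The function $w$ is smooth, integrates to one over $\mathbf h$, and is supported in a forward cone narrow enough to satisfy (A3).

At fixed $\mathbf h$, the operator $ED$ is $\Lambda=k^\mu\partial/\partial k^\mu+k^\mu\partial/\partial q^\mu$. Define

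$$
V=c\,\Phi_1\chi+\Phi\,(b-c\Lambda)\chi,\qquad Z=\Lambda\big[(b-c\Lambda)\chi\big]-a\chi .
$$

Using Eq. (19),

$$
\Lambda V=(c\Phi_2+b\Phi_1)\chi+\Phi\,\Lambda\big[(b-c\Lambda)\chi\big]=\Phi Z .
$$

At fixed $k'\in K$ and $\mathbf h$, $V$ has compact support in $E$. Hence

$$
\int\frac{dE}{E}\,\Phi Z=\int dE\,DV=0 . \tag{20}
$$

By Eq. (3), adding $Z$ to $L\cdot W$ leaves the data unchanged.

It remains to show that $Z$ comes from a hadronic tensor. It is a real polynomial of degree at most two in $k^\mu$, with rotationally covariant coefficients. At fixed transfer, $k\cdot k'=-k_\mu q^\mu=(Q^2+m^2)/2$ is constant. Contraction with $L$ then acts as follows:

- A real symmetric tensor $M^{\mu\nu}$ gives $2M_{\mu\nu}k^\mu k^\nu$ plus terms of lower degree.
- The tensor $i\epsilon^{\mu\nu\rho\sigma}v_\rho q_\sigma$, with $v$ real, gives $\pm2Q^2\,v\cdot k$ plus a constant.
- The metric $g^{\mu\nu}$ gives $-(Q^2+m^2)$.

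Matching terms from the highest degree downward produces a smooth, Hermitian, covariant $\delta W$ with $L\cdot\delta W=Z$, supported within the support of $\chi$.

Let $W_0$ be the $4\times4$ identity matrix in the laboratory frame, multiplied by a smooth nonnegative function of $(\omega,q,\gamma)$. Choose this function positive on the support of $\chi$, with compact support that satisfies (A3). Take $\mathbf t$ uniformly distributed. For small $\kappa>0$, both $W_0+\kappa\,\delta W$ and $W_0-\kappa\,\delta W$ are positive semidefinite.

Their values of $A$ differ by $2\kappa\{\Lambda[(b-c\Lambda)\bar\chi]-a\bar\chi\}$. The operator acting on $\bar\chi$ contains $-cE^2\partial_\omega^2$ if $c\ne0$, and $bE\,\partial_\omega$ if $c=0$. The difference is therefore nonzero for some $\bar\chi$.

**Result 3.** *Suppose the flux is exceptional on an open interval containing all energies accepted for $(\omega,q)\in O$. Then there are two smooth positive semidefinite hadronic tensors, both satisfying (A2) and (A3), that give identical data but different cross sections on $O$.*

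The flux condition in Result 2 is thus sharp. The same two tensors also give identical lepton-only data.

### 3.3 Flux Shape and Oscillations

The flux has so far been assumed known. The first identity in Eq. (12) removes this assumption. Summing it over rings and using $d\Omega=2\pi q\,dq/(Ep)$ gives

$$
R[g\,\xi^2f(U)]=2\pi\sigma_0\int dE\,d\omega\,dq\;g\,f(1/E)\,\frac{q\,k_\perp^2}{E^2}\;\Phi(E)\,T(\omega,q). \tag{21}
$$

There is no smearing term. By polynomial approximation, the data determine the product $\Phi(E)T(\omega,q)$ throughout the interior of the accepted region. Integrating over $O$ against a test function whose overlap with $T$ is nonzero then gives $\Phi$ up to a constant.

**Result 4.** *Let $I\times O$ be open and accepted, and suppose $T$ does not vanish almost everywhere on $O$.*

1. *One detector determines $\Phi$ on $I$, as a function of true energy, up to normalization. If this flux is not exceptional on $I$, the cross section on $O$ follows up to the reciprocal constant.*
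2. *Consider two such samples with the same target and hadronic response, both from neutrinos or both from antineutrinos. They determine the ratio of their fluxes on $I$, including its normalization. The two lepton flavors may differ.*

The second statement holds because $T$ is the same in both samples, while the lepton mass enters only through known kinematics. Applied to near and far detectors, it separates the oscillated flux from the nuclear response in both disappearance and appearance.

The response $T$ is not zero by symmetry. As an illustration, take nonrelativistic $\Delta$ production on a free nucleon, with $\mathbf h=\hat{\mathbf q}$ and $\mathbf t$ set by the pion. A transverse polarization $\mathbf s$ couples through $\mathbf j=g_A\mathbf s+ig_V\hat{\mathbf q}\times\mathbf s$, with real couplings. The spin-$3/2$ decay distribution is proportional to $|\mathbf j|^2+3|\hat{\mathbf p}_\pi\cdot\mathbf j|^2$. Angular integration gives

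$$
\frac{T}{\int(W^{xx}+W^{yy})}=\frac{g_A^2-g_V^2}{4(g_A^2+g_V^2)} .
$$

The vector and axial terms can partly cancel. Whether $T$ is nonzero for a nuclear sample can be checked with Eq. (21) itself.

## 4 Theory Landscape: Relation to Earlier Approaches

### 4.1 Structure-Function and Multi-Flux Approaches

The quadratic energy dependence and the limit on azimuthal harmonics are classical consequences of a local lepton current [6]. Their semi-inclusive forms appear in Refs. [7–9]. Vanderpoorten et al. [9] study the $\sin\phi$ and $\sin2\phi$ terms in nucleon knockout and propose them as input to energy reconstruction. Equation (4) includes these terms.

The work closest in aim is that of Hackett et al. [4, 5]. They fit neural-network structure functions to lepton kinematics and validate the fit on toy cross sections. Results 2 and 3 provide a uniqueness theorem, an explicit inverse and the fluxes for which uniqueness fails. The cost is a measured hadron direction and assumptions (A2) and (A3).

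The PRISM method [10] combines many known off-axis fluxes to approximate a desired spectrum, and it needs no angular condition. Result 2 uses one flux and is exact. Result 4 does not require that flux to be known.

### 4.2 Kinematic Approaches

Estimating the neutrino energy from the visible hadron direction goes back to bubble-chamber work, in particular Myatt's method [11]. For coplanar events, $1/U$ reduces to that momentum-balance estimate. The imaginary part of $U$ is proportional to the out-of-plane imbalance that Lu et al. use to isolate hydrogen events [12].

Other imbalance and scaling variables select well-reconstructed events or constrain nuclear models [13]. Result 1 instead uses the out-of-plane component to cancel the smearing, up to two interference terms.

### 4.3 Flux Measurements

The low-$\nu$ method relies on a cross section that is nearly independent of energy at small $\omega$. At a few GeV it has substantial model dependence [14]. Hydrogen-based methods avoid nuclear effects by using free protons [12, 15]. Equation (21) holds on a nucleus with an exactly known energy dependence, and it does not require small $\omega$.

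### 4.4 Mathematical Precedents

Stefanski [16] obtained unbiased estimators of analytic functions by adding artificial imaginary noise to a Gaussian measurement of known variance. Result 1 uses the same mean-value principle. Here the event supplies the imaginary part, and its distribution need not be known.

The total derivative in Eq. (20) is modeled on the potential fields of tensor tomography [17]. To our knowledge, the estimator (8) and Results 1–5 have not appeared before.

## 5 Experimental Landscape: Requirements and Limitations

### 5.1 The Angular Condition

Alignment excludes only the band $|\cos\gamma|\le|\cos\beta|$ around the plane perpendicular to $\mathbf q$. On the quasielastic ridge $Q^2=2M\omega$, with nucleon mass $M$ and negligible $m$, Eq. (1) gives

$$
\cos\beta=\frac{\omega}{q}\Big(1-\frac{M}{E'}\Big).
$$

On this ridge the band has zero width at $E'=M$. For $Q^2\le4M^2/3$ and $2M/3\le E'\le2M$, its half-width is below $15^\circ$. It is wider for strongly inelastic events.

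If $\mathbf h$ follows the visible momentum $\mathbf p_{\rm vis}$, alignment means that the missing momentum transverse to $\mathbf q$ is less than $|\mathbf p_{\rm vis}|\sin\beta$. Real nuclei have high-momentum tails, so (A3) will hold only approximately.

### 5.2 Bounding Violations with Data

We now drop (A3). Since $|\zeta|\le1$ and $|\xi_0|\le2$, the responses (6) remain defined for the whole sample and keep their polynomial form.

Set $S=\sin\theta/p$ and define the observable

$$
Y=\frac{|\mathrm{Im}\,U|}{S}=\frac{\sin\gamma\,|\sin\phi|}{d(\phi)},\qquad d(\phi)=1-(\mathbf l\cdot\mathbf h)^2,
$$

with $Y=\infty$ at $\mathbf h=\pm\mathbf l$. Fix $0<\eta<1$. Call a ring *regular* if $Y<\eta$ everywhere on it.

A regular ring is aligned. Indeed, if $\sin\gamma\ge\sin\beta$, the ring meets the great circle through $\mathbf l$ and $\hat{\mathbf y}$, and on that circle $Y=1/|h_y|\ge1$. The maximum principle then gives $|\mathrm{Im}\,U|<\eta S$ throughout the disc bounded by a regular ring. Result 1 therefore holds on that ring for every $f$ holomorphic in the strip $|\mathrm{Im}\,u|<\eta S$.

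On an irregular ring, $d\le\sin\gamma/\eta$ at some point. Any two points $\mathbf h,\mathbf h'$ of the ring satisfy

$$
|d-d'|\le\|\mathbf h\mathbf h^T-\mathbf h'\mathbf h'^T\|\le|\mathbf h-\mathbf h'|\le2\sin\gamma .
$$

Hence $d\le(2+1/\eta)\sin\gamma$ everywhere on the ring, so that $Y\ge\eta|\sin\phi|/(1+2\eta)$.

Next, $\rho(\phi)+\rho(\phi+\pi)\ge0$ implies $|\rho_2|\le\rho_0/2$. The probability that $|\sin\phi|\ge1/\sqrt2$ is therefore

$$
\frac12-\frac{2\,\mathrm{Re}\,\rho_2}{\pi\rho_0}\ \ge\ \frac12-\frac1\pi .
$$

At least this fraction of the events on irregular rings have large $Y$. Only irregular rings contribute to the errors in Eqs. (14) and (21). Bounding their contributions term by term, with $|\xi|^2=1/(1-h_y^2)$ and $|h_y|\le Y$, gives the last result.

**Result 5.** *Under (A1) and (A2) alone, the expected number of events on irregular rings satisfies*

$$
N_{\rm irr}\le\frac{2\pi}{\pi-2}\;R\!\left[\Theta\!\left(Y-\frac{\eta}{\sqrt2\,(1+2\eta)}\right)\right]. \tag{22}
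$$

*Let $|g|\le1$, and let $f$ be holomorphic with $|f|\le M_f$ in the strip $|\mathrm{Im}\,u|<\eta\max_KS$. Restrict the left sides of Eqs. (14) and (21) to events with $Y<\eta$. The two equations then hold with errors at most*

$$
2N_{\rm irr}\big(M_f+\sup|\partial_\beta F|+\sup|\partial_\beta^2F|\big)
\qquad\text{and}\qquad
N_{\rm irr}\,M_f\Big(4+\frac1{1-\eta^2}\Big),
$$

*respectively. The suprema run over the kinematics of the sample.*

This bound is conservative. It is informative only for samples with a small out-of-plane tail, which favors large visible momentum. The null identities in Eq. (12) provide a further test of the assumptions.

### 5.3 Remaining Limitations

Results 2 and 4 establish what exact data determine. They do not establish the precision attainable with a finite sample. A Fourier mode $e^{i\tau U}$ carries weights as large as $e^{|\tau|\eta S}$, so errors can grow exponentially with the requested resolution.

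The inversion also becomes ill-conditioned as the flux approaches the exceptional family. This matters because the peaks of real beams often resemble Gaussian or gamma shapes. Result 4 depends on an asymmetry that may be small, so it is more plausible at near-detector than at far-detector event rates.

Events with no visible hadron are not covered. Lepton resolution, beam divergence, anisotropic acceptance, Coulomb distortion and radiative corrections lie outside (A1) and (A2). No simulation has been performed.

## 6 Summary and Outlook

The response-function formalism of Ref. [1] predicts flux-averaged rates once a nuclear model is supplied. This paper has shown how to reverse that calculation without such a model.

For an aligned sample, one known beam and one hadron direction determine the cross section at every true energy, over the accepted range of energy and momentum transfer. The only exceptions are the fluxes satisfying Eq. (19), for which the ambiguity is real. A second hadron direction determines the flux shape as well, provided the response $T$ is nonzero.

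The next step is to measure the out-of-plane tail in Eq. (22) and the size of $T$ in near-detector samples. Together with the conditioning of the six functions (17) for actual beams, these will indicate how much precision the method can deliver.
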